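# The lower tail of the maximum of a heavy-tailed branching Lévy process at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_t$ be the maximum of a supercritical branching Lévy process with a regularly varying right tail. Luo, Ren, Song and Zhang found its upper deviations, and its lower deviations at sufficiently high levels, for tail index $\alpha<2$ under the $L\log L$ condition. We remove both hypotheses and give a necessary and sufficient condition for their lower deviation formula. When the left tail is also regularly varying, we find an equivalent of the conditional distribution function of $R_t$ given survival, uniformly on the whole real line. Several new regimes appear. For example, for rate-one binary branching and any symmetric $\alpha$-stable motion with $\alpha<2$,
$$\mathbb P(R_t\le0)\sim\tfrac12t^2e^{-t}.$$

## 1. Introduction

### 1.1 Setting

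A particle starts at $0$ and moves as a Lévy process $\xi$. At rate $\beta$ it is replaced by a random number of children with generating function $f$, and the children evolve independently in the same way.

Let $\mathcal L_t$ be the set of particles alive at time $t$, and let $\xi^u_t$ be their positions. Put $Z_t=|\mathcal L_t|$, $F_t(s)=\mathbb Es^{Z_t}$ and $R_t=\max_{u\in\mathcal L_t}\xi_t^u$, with $\max\emptyset=-\infty$. Let $q$ be the extinction probability and $\mathbb P^*$ the law conditioned on survival. Set
$$\lambda=\beta(f'(1)-1),\qquad \rho=\beta(1-f'(q)),\qquad \kappa=\rho/\lambda,\qquad \vartheta=\int_0^\infty e^{-\lambda s}\,\mathbb P(Z_s>0)\,ds.$$
Then $0<\kappa\le1$, and $\kappa=1$ exactly when particles have at most two children [LRSZ, Lemma 3.3].

We write $P,E$ for the law of $\xi$, and $X=-\xi$. Let $\Pi$ and $\Pi_-$ be the Lévy measures of $\xi$ and $X$, with tails $\pi(x)=\Pi(x,\infty)$ and $\pi_-(x)=\Pi_-(x,\infty)$. Our only standing assumption is the following.

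**(H)** $1<f'(1)<\infty$; $\pi$ is regularly varying with index $-\alpha$ for some $\alpha>0$; and $\int_{|y|>1}|y|^\delta\,\Pi(dy)<\infty$ for some $\delta\in(0,1)$.

Call a Borel function $\varphi:\mathbb R\to[0,1]$ *admissible* if it is continuous almost everywhere, equals $1$ near $0$, and one of the following holds:

- $\varphi=1$ on $(-\infty,0]$ (the one-sided case);
- $\pi_-/\pi\to\varsigma\in[0,\infty)$ (the two-sided case).

Let $\nu(dy)=\alpha|y|^{-\alpha-1}(1_{y>0}+\varsigma1_{y<0})\,dy$, where $\varsigma$ is irrelevant in the one-sided case, and put
$$\mathfrak c(\varphi)=\frac1\vartheta\int_0^\infty e^{-\lambda s}\int\bigl(1-F_s(\varphi(y))\bigr)\,\nu(dy)\,ds.$$
In particular $\mathfrak c(1_{(-\infty,a]})=a^{-\alpha}$.

### 1.2 Known results

Weak limits for the extremes are due to Durrett [D] and Bhattacharya, Hazra and Roy [BHR] in discrete time, and to Ren, Song and Zhang [RSZ] in continuous time. Bhattacharya [B] obtained upper deviations in discrete time.

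To my knowledge, the strongest deviation results for the present model are those of Luo, Ren, Song and Zhang [LRSZ]. They assume the $L\log L$ condition on the offspring law, and a condition on the Lévy exponent which implies:

**(S)** $\alpha<2$, $\pi_-/\pi\to\varsigma\in[0,\infty)$, and $\xi_t/a_t$ converges in law to a stable variable $S$, where $t\pi(a_t)\to1$.

For uniformly continuous admissible $\varphi$ and levels $\Lambda=\Lambda(t)>0$, their results read as follows in our notation.

*Upper deviations* [LRSZ, Theorem 1.1]. If $e^{\lambda t}\pi(\Lambda)\to0$, then
$$1-\mathbb E\prod_{u\in\mathcal L_t}\varphi(\xi^u_t/\Lambda)=(\mathfrak c(\varphi)+o(1))\,\vartheta e^{\lambda t}\pi(\Lambda).\tag{1.1}$$

*Lower deviations* [LRSZ, Theorem 1.3]. Suppose that $\Lambda$ is nondecreasing, $e^{\lambda t}\pi(\Lambda)\to\infty$ and $\sum_n n\pi(\Lambda(n))<\infty$. If $\kappa=1$, suppose also that $\Lambda$ grows at least exponentially. Then, for $\varphi$ vanishing near $+\infty$,
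$$\mathbb E^*\prod_{u\in\mathcal L_t}\varphi(\xi^u_t/\Lambda)\sim Ke^{-\rho t}\bigl(\mathfrak c(\varphi)\vartheta\pi(\Lambda)\bigr)^{-\kappa}.\tag{1.2}$$
Here $K=\lim_{\theta\to\infty}\theta^\kappa\,\mathbb E^*e^{-\theta W}$ and $W=\lim e^{-\lambda t}Z_t$.

Lower deviations for lighter right tails are studied in [GH, CH, CHM, DGH]. The recent one-big-jump theorem of Stonner [St] concerns a weighted empirical measure rather than the maximum.

### 1.3 New results

Define
$$N(p)=\beta\Bigl(\frac{f(q+(1-q)p)-q}{1-q}-f'(q)p\Bigr).$$
Let $\Psi:\mathbb R\to(0,1)$ be the solution of
$$\Psi'=N(\Psi)-\rho\Psi,\qquad e^{\rho\tau}\Psi(\tau)\to1\quad(\tau\to\infty).$$
It decreases from $\Psi(-\infty)=1$ to $\Psi(\infty)=0$ (see §2.1). Fix $y_0>0$ large enough that
$$(1-q)\bigl(1-\Psi(-r(y))\bigr)=\vartheta\pi(y)$$
defines $r(y)\ge0$ for all $y\ge y_0$, and put $r(y)=-\infty$ for $y<y_0$. Finally, set
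$$G(s,y)=\Psi(s-r(y)),\qquad g_s(y)=e^{\rho s}G(s,y),\qquad g(y)=e^{\rho r(y)}.$$
The function $g$ is regularly varying with index $\gamma:=\alpha\kappa$.

Under $L\log L$, the function $\tau\mapsto\mathbb E^*\exp(-e^{\lambda\tau}W)$ solves the same differential equation, so it equals $\Psi(\tau-\rho^{-1}\log K)$. Since $\mathbb EW=1$, this gives $g\sim K(\vartheta\pi)^{-\kappa}$ in that case.

All limits below may be taken along arbitrary sequences $t\to\infty$.

**Theorem 1 (upper deviations and typical levels).** Let $t,x\to\infty$ with $t-r(x)$ bounded above, and let $y=o(x)$. For admissible $\varphi$,
$$\mathbb E\prod_{u\in\mathcal L_t}\varphi\Bigl(\frac{\xi^u_t-y}{x}\Bigr)=F_t\bigl(1-(\mathfrak c(\varphi)+o(1))\vartheta\pi(x)\bigr).$$
In particular, $\mathbb P(R_t>x)\sim1-F_t(1-\vartheta\pi(x))$.

Under $L\log L$, uniform integrability of $e^{-\lambda t}Z_t$ now gives (1.1) for every $\alpha>0$. Without $L\log L$ we have $e^{-\lambda t}Z_t\to0$, so (1.1) is false when $e^{\lambda t}\pi(\Lambda)\to0$ slowly enough.

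For the main theorem, let $b=b_t=\exp(t^{1/10})$ and
$$A_t(x)=E\,g_t\bigl(x+(X_t\wedge b)\bigr),\qquad B_t(x)=\int_0^t\!\int_{(b,\infty)}\bigl[g_s(x+z)-g_s(x+b)\bigr]\,\Pi_-(dz)\,ds.$$

**Theorem 2 (the whole lower tail).**

(a) Uniformly in $x\ge-\sqrt{b_t}$,
$$e^{\rho t}\,\mathbb P^*(R_t\le x)=(1+o(1))\bigl(A_t(x)+B_t(x)\bigr)+O(1/b_t).$$

(b) If $\pi_-$ is regularly varying, with any negative index, then
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\left|\frac{e^{\rho t}\,\mathbb P^*(R_t\le x)}{A_t(x)+B_t(x)}-1\right|=0 .$$

**Theorem 3 (exact range of validity of (1.2)).** Let $\Lambda\to\infty$ and $t-r(\Lambda)\to\infty$. The following are equivalent.

1. $\mathbb P^*(R_t\le a\Lambda)\sim e^{-\rho t}g(a\Lambda)$ for every $a>0$.
2. $\mathbb E^*\prod_{u\in\mathcal L_t}\varphi(\xi_t^u/\Lambda)\sim\mathfrak c(\varphi)^{-\kappa}e^{-\rho t}g(\Lambda)$ for every admissible $\varphi$ vanishing near $+\infty$.
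3. $\xi_t/\Lambda\to0$ in probability, and $A_t(0)+B_t(0)=o(g(\Lambda))$.

Under (S) these results take an explicit form.

**Theorem 4.** Assume (S). Let $x=x(t)\in\mathbb R$ and $\sigma=t-r(|x|)_+$.

(a) If $\kappa<1$ and $\sigma\to\infty$, then
$$e^{\rho t}\,\mathbb P^*(R_t\le x)=\begin{cases}(1+o(1))\,g(x),&x/a_t\to+\infty,\\[1mm] \bigl(E(z-S)_+^\gamma+o(1)\bigr)\,g(a_t),&x/a_t\to z\in\mathbb R,\\[1mm] \Bigl(\frac{\Gamma(1+\gamma)\Gamma(\alpha-\gamma)}{\Gamma(\alpha)}+o(1)\Bigr)\,\sigma\,\pi_-(|x|)\,g(|x|),&x/a_t\to-\infty,\ \varsigma>0.\end{cases}$$

(b) If $\kappa=1$, $\varsigma>0$ and $\sigma\to\infty$, then
$$\mathbb P^*(R_t\le x)\sim e^{-\lambda t}\Bigl(g(x)+\frac{\varsigma\lambda(1-q)}{2\vartheta}\,\sigma^2\Bigr).$$

(c) If $\varsigma>0$, $x<0$ and $\sigma\to\sigma_0\in[-\infty,\infty)$, then
$$\frac{\mathbb P^*(R_t\le x)}{\pi_-(|x|)}\to\int_0^\infty e^{-\rho s}\int_1^\infty\Psi\Bigl(\sigma_0-s-\frac\alpha\lambda\log(v-1)\Bigr)\frac{\alpha\,dv}{v^{\alpha+1}}\,ds.$$

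(d) If $\kappa<1$, the conditions of Theorem 3 hold if and only if $t\pi(\Lambda)\to0$. If $\kappa=1$, they hold if $t^2\pi(\Lambda)\to0$, and this is also necessary when $\varsigma>0$.

When $\varsigma>0$, Theorems 1 and 4 cover every sequence of levels, up to passing to subsequences.

For symmetric stable motion, the sharp lower thresholds for (1.2) are $\Lambda\gg t^{1/\alpha}$ if $\kappa<1$ and $\Lambda\gg t^{2/\alpha}$ if $\kappa=1$. In [LRSZ] these two cases required more than $t^{2/\alpha}$ and exponential growth, respectively. The example in the abstract is part (b) with $x=0$, $q=0$ and $\lambda=\vartheta=\varsigma=1$.

**Scope.** For a general left tail, Theorem 2(a) gives an equivalent only when the main term dominates $1/b_t$. The almost sure results of [LRSZ] are not considered here.

**Method.** The reduction to one big jump in §3 follows the idea of [D, BHR, RSZ]. The integral equation linearised at $q$ is taken from [LRSZ]; see also [CHM]. The use of the Feynman–Kac formula for such equations is classical [Br]. The main new step is Proposition 8. It replaces the unknown function in the nonlinear term by $G$, with an error controlled uniformly in the level.

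## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. We use the uniform convergence theorem and Potter's bounds [BGT, §1.5], and standard facts about $F_t$ [AN, Chapter III].

### 2.1 The branching flow

The function $N$ is a power series with nonnegative coefficients and no terms of degree $0$ or $1$. Also $N(1)=\rho$ and $N'(1)=\lambda+\rho$. Hence $N(p)\le\rho p^2$, with equality if $\kappa=1$.

Solutions of $\Psi'=N(\Psi)-\rho\Psi$ with values in $(0,1)$ therefore decrease from $1$ to $0$, exponentially fast at $+\infty$. They satisfy
$$(\log(e^{\rho\tau}\Psi))'=N(\Psi)/\Psi\in[0,\rho\Psi].$$
So exactly one translate has the required normalisation, and for it $e^{\rho\tau}\Psi(\tau)\uparrow1$.

Put $\chi_s(y)=e^{\rho s}N(G(s,y))$. Then
$$\partial_sg_s=\chi_s,\qquad g_s\le g\wedge e^{\rho s},\qquad \chi_s(y)\le\rho\, g(y)e^{-\rho|s-r(y)|},\qquad\int_{\mathbb R}e^{\rho\tau}N(\Psi(\tau-a))\,d\tau=e^{\rho a}.\tag{2.1}$$
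The functions $g$, $g_s$ and $\chi_s$ are nondecreasing and right-continuous in $y$, and vanish for $y<y_0$.

The function $\zeta=(1-q)(1-\Psi)$ solves $\zeta'=V(\zeta)$, where $V(z)=\beta(1-z-f(1-z))$. By the backward equation,
$$1-F_t(1-\zeta(\tau))=\zeta(\tau+t).$$
Since $V(z)/z\to\lambda$ as $z\downarrow0$, the derivative $(\log\zeta)'$ tends to $\lambda$ at $-\infty$. It lies between two positive constants on each half-line $(-\infty,L]$. Consequently, as $y\to\infty$,
$$r(ay)-r(y)\to\frac\alpha\lambda\log a\quad\text{locally uniformly in }a>0,\qquad r(y)\sim\frac\alpha\lambda\log y.\tag{2.2}$$

Both $\log\Psi$ and $\log N(\Psi)$ are Lipschitz, because $|\Psi'|\le\rho\Psi$ and $pN'(p)/N(p)$ is bounded on $(0,1]$. So there is a bounded function $\epsilon_0$, with $\epsilon_0(y)\to0$ as $y\to\infty$, such that
$$h(ay)\le(1+\epsilon_0(y))\,a^C\,h(y)\qquad\bigl(h\in\{g,g_s,\chi_s\},\ s\ge0,\ a\ge1,\ y\ge y_0\bigr).\tag{2.3}$$

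### 2.2 The Lévy process

By (H), $E\sup_{s\le1}|\xi_s|^\delta<\infty$ [Sa, Theorems 25.3 and 25.18]. Subadditivity of $z\mapsto z^\delta$ gives
$$P\Bigl(\sup_{s\le u}|\xi_s|\ge z\Bigr)\le C(1+u)z^{-\delta}.\tag{2.4}$$

For $a\ge1$, let $\xi^{[a]}$ be $\xi$ with its jumps of absolute value greater than $a$ deleted. The Lévy–Khintchine formula gives $E\exp(\pm\xi^{[a]}_u/a)\le e^{Cu}$, uniformly in $a$. Markov's inequality for $\cosh(\xi_u^{[a]}/a)-1$ then yields
$$P(|\xi^{[a]}_u|\ge z)\le Cu\,e^{Cu-z/a}\qquad(z\ge a).\tag{2.5}$$

The next lemma is a version of the classical one-big-jump estimate.

**Lemma 5.** Let $M>0$. There is $k\ge2$ such that for each $\epsilon\in(0,\frac12)$, uniformly in $0<u\le t$ and $a\ge\sqrt{b_t}$,
$$(1-o(1))\,u\pi_-((1+\epsilon)a)\le P(X_u\ge a)\le u\pi_-((1-\epsilon)a)+o(1)\,u\pi_-(a/k)+ua^{-M}.$$
If $\pi_-$ is regularly varying, then $P(X_u\ge a)\sim u\pi_-(a)\sim u\Pi_-[a,\infty)$ uniformly in the same range.

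*Proof.* Consider the event that $X$ has exactly one jump exceeding $(1+\epsilon)a$ by time $u$, and that the rest of $X_u$ is at least $-\epsilon a$. Its probability is
$$u\pi_-((1+\epsilon)a)\,P(\text{no such jump},\ X_u\ge-\epsilon a).$$
The last factor tends to $1$ uniformly, by (2.4). This proves the lower bound.

Fix an integer $j$ with $j\delta/2>M$. By (2.5) and $\pi_-(\sqrt a)\le Ca^{-\delta/2}$, outside an event of probability at most $ua^{-M}$ we have $|\xi_u^{[\sqrt a]}|<\epsilon a$, and $X$ has at most $j$ jumps exceeding $\sqrt a$. If moreover $X_u\ge a$, these jumps sum to more than $(1-\epsilon)a$.

The case of a single such jump has probability at most $u\pi_-((1-\epsilon)a)$. If there are several, one of them exceeds $a/(2j)$, and this has probability at most $u\pi_-(a/(2j))\cdot t\pi_-(\sqrt a)$. This proves the upper bound with $k=2j$.

For the last assertion, take $M$ large and let $\epsilon\downarrow0$. ∎

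Write $Q_t(x)=P(\xi_t\le x)$.

**Lemma 6.** Uniformly in $x\in\mathbb R$ and $0\le s,y\le t^{1/5}$,
$$Q_{t-s}(x-y)=(1+o(1))\,Q_t(x)+O\bigl(e^{-t^{1/5}}\bigr).$$

*Proof.* By monotonicity it suffices to show, uniformly in $x$ and in $u,v\in[t-t^{1/5},t]$, that
$$Q_u(x)\le(1+o(1))\,Q_v(x-t^{1/5})+O(e^{-t^{1/5}}).$$
Write $\xi=\xi^{[1]}+\Sigma$. Let $n_u^+$ and $n_u^-$ count the positive and negative jumps of $\Sigma$ up to time $u$. They are independent Poisson processes with rates $c_+>0$ and $c_-\ge0$. Outside an event of probability $O(e^{-ct^{1/3}})$ we have $|n_u^\pm-c_\pm t|\le t^{2/3}$.

Let $k=\lfloor t^{1/4}\rfloor$. For possible values $(i,j)$ in this range, the Poisson formula gives
$$\log\frac{P(n_u^+=i,\ n_u^-=j)}{P(n_v^+=i-k,\ n_v^-=j)}=O\bigl((|u-v|+k)t^{-1/3}\bigr)=o(1).$$
Given the counts, the jump sizes are independent, and removing $k$ positive jumps lowers $\Sigma$ by at least $k$. Hence
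$$Q_u(x)\le(1+o(1))\,P(\xi_u^{[1]}+\Sigma_v\le x-k)+O(e^{-ct^{1/3}}).$$
Finally, $P(|\xi^{[1]}_u-\xi^{[1]}_v|\ge k/2)=O(e^{-t^{1/5}})$ by (2.5), and $k/2\ge t^{1/5}$ for large $t$. ∎

## 3. Proof of Theorem 1

Put $\varepsilon=\pi(x)$, and note that $t=O(\log x)$. By the properties of $\zeta$, for fixed $a>0$,
$$1-F_t(1-a\vartheta\varepsilon)=\zeta\bigl(t-r(x)+\lambda^{-1}\log a+o(1)\bigr),\qquad \zeta(t-r(x))=\varepsilon e^{\lambda t}x^{o(1)}.\tag{3.1}$$
We may assume $\mathfrak c(\varphi)>0$; otherwise compare $\varphi$ with $\varphi1_{(-\infty,a]}$ and let $a\to\infty$. Since $(\log\zeta)'$ lies between positive constants on left half-lines, it suffices to prove
$$1-\mathbb E\prod_{u\in\mathcal L_t}\varphi\Bigl(\frac{\xi^u_t-y}x\Bigr)\sim\zeta\bigl(t-r(x)+\lambda^{-1}\log\mathfrak c(\varphi)\bigr).\tag{3.2}$$

**Step 1: reduction to one jump.** Choose $d>0$ with $\varphi=1$ on $[-3d,3d]$. Let $I=(d,\infty)$ in the one-sided case and $I=\{|v|>d\}$ in the two-sided case. For $k>2/d$ define
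$$\varphi_k^-(v)=\inf_z\{\varphi(z)+(k|v-z|-1)_+\},\qquad\varphi_k^+(v)=\sup_z\{\varphi(z)-(k|v-z|-1)_+\}.$$
These functions are continuous, take values in $[0,1]$, and equal $1$ off $I$. They satisfy $\varphi_k^-(v)\le\varphi(z)\le\varphi_k^+(v)$ when $|v-z|\le1/k$. They converge to $\varphi$ at its continuity points, so $\mathfrak c(\varphi_k^\pm)\to\mathfrak c(\varphi)$.

Fix $\theta<1$ with $\theta(\alpha+\delta)>\alpha$, and call a jump *large* if its absolute value exceeds $x^\theta$. Call a path on $[0,t]$ *bad* if $|\xi_t^{[x^\theta]}|\ge x/(2k)$, or if it has two large jumps. In the one-sided case we require one of these two jumps to be positive. By (2.5), a path is bad with probability at most
$$Ct\,e^{Ct-x^{1-\theta}/(2k)}+Ct^2\pi(x^\theta)x^{-\theta\delta}=O(\varepsilon x^{-c}).$$
Since $\mathbb EZ_t=e^{\lambda t}$, (3.1) shows that the probability that some $u\in\mathcal L_t$ has a bad ancestral path is $o(\zeta(t-r(x)))$.

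Let $\Delta_u$ be the first jump belonging to $xI$ on the ancestral path of $u$, with $\Delta_u=0$ if there is none. If that path is not bad and $x$ is large, then
$$\varphi_k^-(\Delta_u/x)\le\varphi((\xi_t^u-y)/x)\le\varphi_k^+(\Delta_u/x).\tag{3.3}$$
Indeed, if $\Delta_u\ne0$ it is the only large jump, and if $\Delta_u=0$ all three terms equal $1$.

**Step 2: a differential equation.** Fix $\phi=\varphi_k^\pm$, with $k$ so large that $\mathfrak c(\phi)>0$. Put $z(s)=1-\mathbb E\prod_{u\in\mathcal L_s}\phi(\Delta_u/x)$, where $\Delta_u$ now refers to the path up to time $s$. Conditioning on the first branching or the first jump in $xI$ gives $z(0)=0$ and
$$z'=V(z)+\varepsilon\,\ell_x(s),\qquad \ell_x(s)=\frac1\varepsilon\int_{xI}\bigl(1-F_s(\phi(v/x))-z(s)\bigr)\,\Pi(dv),\qquad|\ell_x|\le C.$$
On a fixed interval $[0,T]$ we have $z=O(\varepsilon)$, by Gronwall's inequality. Thus $\ell_x(s)\to\ell(s):=\int(1-F_s(\phi))\,d\nu$, and
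$$\frac{z(T)}\varepsilon\to\int_0^Te^{\lambda(T-s)}\ell(s)\,ds=:\vartheta e^{\lambda T}\mathfrak c_T,\qquad\text{where }\mathfrak c_T\uparrow\mathfrak c(\phi)\text{ as }T\to\infty.$$

While $0<z<1-q$, write $z(s)=\zeta(\tau(s))$. Then
$$\tau(T)=T-r(x)+\lambda^{-1}\log\mathfrak c_T+o(1),\qquad\tau'=1+\varepsilon\ell_x/V(z).$$
Fix $L>\sup(t-r(x))+\lambda^{-1}\log\mathfrak c(\phi)+2$. While $\tau\le L$ we have $|\tau'-1|\le C\varepsilon/z$, with $C$ independent of $T$.

For $T$ large and then $x$ large, $C\varepsilon/z(T)<\frac12$. So from time $T$ until $\tau$ reaches $L$, we have $\tau'\ge\frac12$ and $z(s)\ge z(T)e^{c(s-T)}$. Over that period
$$\int|\tau'-1|\,ds\le C\varepsilon/z(T)\le Ce^{-\lambda T}.$$
For large $T$ this is less than $1$, so $\tau$ does not reach $L$ before time $t$. Letting $x\to\infty$ and then $T\to\infty$ gives
$$\tau(t)=t-r(x)+\lambda^{-1}\log\mathfrak c(\phi)+o(1).$$
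Combining this with (3.3) and letting $k\to\infty$ proves (3.2). ∎

Write $p(t,x)=\mathbb P^*(R_t\le x)$. Since $\mathbb P(Z_s=0)\to q$, Theorem 1 gives $p(s,y)-G(s,y)\to0$ when $s\to\infty$ with $s-r(y)$ bounded. Both functions are monotone in $y$. By (2.2), for each $\tau$ there are levels $y_s$ with $s-r(y_s)\to\tau$. Therefore
$$\sup_{y\in\mathbb R}|p(s,y)-G(s,y)|\to0\qquad(s\to\infty).\tag{3.4}$$

## 4. The nonlinear equation

For Borel $\phi:\mathbb R\to[0,1]$, let $p_\phi(t,x)=\mathbb E^*\prod_{u\in\mathcal L_t}\phi(\xi_t^u-x)$. Thus $p=p_\phi$ for $\phi=1_{(-\infty,0]}$. We have $(1-q)p_\phi=w_1-w_q$, where
$$w_a(t,x)=\mathbb E\prod_{u\in\mathcal L_t}\bigl(a\,\phi(\xi^u_t-x)\bigr).$$
By the branching property, both $w_1$ and $w_q$ solve
$$w(t,x)=Ew(0,x-\xi_t)+\beta\int_0^tE\,(f(w)-w)(s,x-\xi_{t-s})\,ds.$$

We have $F_s(0)\le w_q(s,\cdot)\le q$. The backward equation and convexity of $f$ give $q-F_s(0)\le e^{-\rho s}$. Therefore
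$$0\le\int_0^{(1-q)p_\phi}\bigl(f'(q+v)-f'(w_q+v)\bigr)\,dv\le Ce^{-\rho s}p_\phi.$$
For $p_\phi\le\frac12$ the upper bound holds because $f''$ is bounded on $[0,\frac{1+q}2]$. For $p_\phi>\frac12$ it holds because the integral is at most $f'(1)(q-w_q)$.

Subtracting the equations for $w_1$ and $w_q$, we see that $p_\phi$ solves the same type of equation with reaction term $N(p_\phi)-\rho p_\phi-\eta_\phi p_\phi$, where $0\le\eta_\phi(s,y)\le Ce^{-\rho s}$. Variation of constants gives
$$e^{\rho t}p_\phi(t,x)=E\phi(\xi_t-x)+\int_0^te^{\rho s}E\bigl(N(p_\phi)-\eta_\phi p_\phi\bigr)(s,x-\xi_{t-s})\,ds.\tag{4.1}$$

The equation for $p$ can also be read as a linear equation with the bounded killing rate $\rho+\eta_\phi-N(p)/p\ge\rho(1-p)$, where $N(0)/0:=0$. The Feynman–Kac formula gives
$$p(t,x)\le E\exp\Bigl(-\rho\int_0^t\bigl(1-p(s,x-\xi_{t-s})\bigr)\,ds\Bigr).\tag{4.2}$$

**Lemma 7.** For all $t\ge0$ and $x\in\mathbb R$,
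$$N(p(t,x))\le Ce^{-\frac32\rho(t-r(x))}+Ce^{-ct}p(t,x).$$

*Proof.* We may assume $t$ is large. By (3.4), there is $T$ such that $p(s,y)\le\frac14$ whenever $s\ge T+r(y)_+$. Choose $c_1>0$ with $r(2e^{c_1t})\le t/2$ for large $t$.

On the event $\{\sup_{v\le t}|\xi_v|\le e^{c_1t}\}$ we have $r(x-\xi_v)_+\le\max(r(x)+C,\,t/2)$ for all $v\le t$. So (4.2) and (2.4) give
$$p(t,x)\le Ce^{-\frac34\rho(t-r(x))}+Ce^{-ct}.$$
If $p\le a+a'$ with $a,a'\ge0$, then $p^2\le4a^2+2a'p$. Now use $N(p)\le\rho p^2$. ∎

Put
$$U_t(x)=e^{\rho t}p(t,x),\qquad D_t(x)=\int_0^tE\,\chi_s(x-\xi_{t-s})\,ds,\qquad\omega_t=e^{-t^{1/6}}.$$

**Proposition 8.** Uniformly in $x\in\mathbb R$,
$$Q_t(x)+|U_t(x)-D_t(x)|=o\bigl(U_t(x)+\omega_t\bigr).$$
If $\pi_-$ is regularly varying, the term $\omega_t$ can be omitted, and $\omega_t=o(U_t(x))$ uniformly in $x\ge-b_t$.

*Proof.* Fix $t$ and $x$. Write $U=U_t(x)$, $D=D_t(x)$, $Y_s=x-\xi_{t-s}$ and $m(s)=e^{\rho s}Ep(s,Y_s)$. Then $m(0)=Q_t(x)$ and $m(t)=U$.

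By (4.1) and the Markov property, $m$ is absolutely continuous and $-Ce^{-\rho s}m\le m'\le\rho m$. Hence
$$m(s)\le\min\bigl(CU,\ e^{\rho s}Q_t(x)\bigr).\tag{4.3}$$
Using the second bound for small $s$ and the first for large $s$, we get, for all $c,\epsilon>0$,
$$\int_0^te^{-cs}m(s)\,ds\le\epsilon U+C_{c,\epsilon}\,Q_t(x).\tag{4.4}$$

**Step 1.** We claim that for every $\epsilon>0$,
$$|U-D|\le\epsilon(U+D)+C_\epsilon\,\mathcal E,\qquad\mathcal E:=Q_t(x)+\int_0^te^{-\rho s/8}Q_{t-s}(x)\,ds.\tag{4.5}$$
The term involving $\eta_\phi$ in (4.1) is controlled by (4.4). It remains to bound
$$\int_0^te^{\rho s}E\,|N(p)-N(G)|(s,Y_s)\,ds.$$
Choose a large integer $T$, and then $T'$ large depending on $T$ and $\epsilon$. We split the integral into three regions.

*The region $s\le T'$.* It contributes at most $C_{T'}\mathcal E$, by (4.3) and because $G(s,y)=0$ for $y\le0$.

*The region $s>T'$, $s-r(Y_s)\le T$.* Here $G\ge\Psi(T)$, so (3.4) gives $|N(p)-N(G)|\le\frac\epsilon2N(G)$. The contribution is at most $\epsilon D/2$.

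*The region $s>T'$, $s-r(Y_s)>T$.* By Lemma 7 and (2.1),
$$N(p)+N(G)\le Ce^{-\frac32\rho(s-r(Y_s))}+Ce^{-cs}p.$$
The second term is controlled by (4.4). Where $r(Y_s)\le s/4$, the first term multiplied by $e^{\rho s}$ is at most $Ce^{-\rho s/8}1_{Y_s>0}$, so it contributes at most $C\mathcal E$.

It remains to treat the first term on the events
$$H_{s,k}=\{k\le s-r(Y_s)<k+1,\ r(Y_s)>s/4\},\qquad k\in\mathbb N,\quad T\le k\le s.$$
On $H_{s,k}$ we have $Y_s\ge e^{cs}$. The increment $Y_s-Y_{s-k}$ is independent of $Y_s$ and has the law of $\xi_k$. By (2.4), for large $T'$, we have $Y_{s-k}\ge Y_s/2$ with conditional probability at least $\frac12$. Hence, for a constant $C_0$ independent of $T$ and $T'$,
$$P(H_{s,k})\le2P\bigl(r(Y_{s-k})\ge s-k-C_0\bigr).$$
After the substitution $v=s-k$, the total contribution of these events is at most
$$C\sum_{k\ge T}e^{-\rho k/2}\int_0^te^{\rho v}P\bigl(r(Y_v)\ge v-C_0\bigr)\,dv\le Ce^{-\rho T/2}\frac{D}{N(\Psi(C_0))}.$$
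Taking $T$ large proves (4.5).

**Step 2.** Lemma 6 gives $\mathcal E\le CQ_t(x)+o(\omega_t)$. For fixed $T$, choose $y_T\ge0$ with $p(T,y_T)\ge\frac12$. By (4.3),
$$\tfrac12e^{\rho T}Q_{t-T}(x-y_T)\le m(T)\le CU.$$
Lemma 6 now gives $Q_t(x)\le Ce^{-\rho T}U+o(\omega_t)$ for large $t$, with $C$ independent of $T$. Thus $Q_t(x)$ and $\mathcal E$ are both $o(U+\omega_t)$, and (4.5) proves the first assertion.

Suppose $\pi_-$ is regularly varying. For $x\ge-b$, (4.3) and Lemma 5 give $CU\ge Q_t(-b)\ge b^{-C}$, and $\omega_t=o(b^{-C})$. For $x<-b$, Lemma 5 gives $\mathcal E\le CQ_t(x)$ and $Q_t(x)\sim Q_{t-T}(x-y_T)$ uniformly. So Step 2 applies there without additive errors. ∎

## 5. Proof of Theorem 2

By Proposition 8 it suffices to evaluate $D_t(x)$. Write $D_t(x)=D'+D''$, where
$$D'=\int_0^tE\chi_s\bigl(x+(X_{t-s}\wedge b)\bigr)\,ds,\qquad D''=\int_0^tE\bigl[\chi_s(x+X_{t-s})-\chi_s(x+b)\bigr]_+\,ds.$$
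For nondecreasing right-continuous $h$ with $h(-\infty)=0$, we use the identity
$$Eh(X_u)=\int P(X_u\ge a)\,dh(a).\tag{5.1}$$

**The term $D'$.** If $x<-b$, then $D'=A_t(x)=0$.

If $x>b^2$, then (2.3) and (2.4) give $D'\sim\int_0^t\chi_s(x)\,ds\sim g_t(x)\sim A_t(x)$, uniformly.

Let $-b\le x\le b^2$. The argument of $\chi_s$ is then at most $2b^2$, and $g(2b^2)=e^{O(t^{1/10})}$. By (2.1),
$$\int_{t^{1/5}}^\infty\chi_s(2b^2)\,ds=o(\omega_t),\qquad e^{-t^{1/5}}\int_0^\infty\chi_s(2b^2)\,ds=o(\omega_t).$$
For $s\le t^{1/5}$, Lemma 6 and (5.1) allow us to replace $X_{t-s}$ by $X_t$. Since $\int_0^t\chi_s\,ds=g_t-g_0$ and $g_0\le1_{(0,\infty)}$, we obtain
$$D'=(1+o(1))A_t(x)+O(Q_t(x))+o(\omega_t).\tag{5.2}$$

**The term $D''$.** Let
$$B'=\int_0^t(t-s)\int\bigl[\chi_s(x+z)-\chi_s(x+b)\bigr]_+\,\Pi_-(dz)\,ds.$$
Since $\int_0^t(t-s)\chi_s\,ds=\int_0^tg_s\,ds-tg_0$, we have
$$0\le B_t(x)-B'\le t\pi_-(b\vee(-x))=O(Q_t(x)).\tag{5.3}$$
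The last bound follows from Lemma 5 in the setting of either (a) or (b).

*Proof of (b).* Lemma 5 and (5.1) give $D''=(1+o(1))B'$ uniformly in $x$. Together with the estimates for $D'$, (5.3) and Proposition 8, this proves (b).

*Proof of (a).* Let $x\ge-\sqrt b$. Fix $M$ large, take $k$ from Lemma 5, and fix $\epsilon\in(0,\frac12)$. For given $s$ put $u=t-s$ and $h(z)=\chi_s(x+z)$. By (2.3), uniformly in $s$ and $x$,
$$h(az)\le(1+o(1))\,a^Ch(z)\qquad\bigl(a\ge1,\ z\ge b/(2k)\bigr),\tag{5.4}$$
with $C$ independent of $M$.

Write $\bar h=(h-h(b))_+$. By Lemma 5 and (5.1),
$$E\bar h(X_u)\ge(1-o(1))\,u\int\bar h\Bigl(\frac z{1+2\epsilon}\Bigr)\Pi_-(dz)$$
and
$$E\bar h(X_u)\le u\int\Bigl[\bar h\Bigl(\frac z{1-\epsilon}\Bigr)+o(1)\,\bar h(kz)\Bigr]\Pi_-(dz)+t\int_{(b,\infty)}a^{-M}\,dh(a).$$
The functions integrated against $\Pi_-$ vanish for $z\le b/k$. So (5.4) gives
$$\Bigl|E\bar h(X_u)-u\int\bar h\,d\Pi_-\Bigr|\le(C\epsilon+o(1))\,u\int_{(b/k,\infty)}h\,d\Pi_-+Ctb^{-M}h(b).$$
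Moreover, $u\int_{(b/k,\infty)}h\,d\Pi_-\le CEh(X_u)$. To see this, apply (5.1) and the lower bound of Lemma 5 to $h1_{[b/(2k),\infty)}$, and use (5.4).

Integrating over $s$, we get
$$|D''-B'|\le(C\epsilon+o(1))D_t(x)+Ctb^{-M}g_t(x+b).$$
For $M$ large, the last term is $O(1/b)$ if $x\le b^2$, and it is $o(A_t(x))$ if $x>b^2$. Since $\epsilon$ is arbitrary, the estimates for $D'$, (5.3) and Proposition 8 prove (a). ∎

## 6. Proof of Theorem 3

By Theorem 2(a) and Proposition 8, the second requirement in condition 3 is equivalent to $U_t(0)=o(g(\Lambda))$, and also to $D_t(0)=o(g(\Lambda))$. Condition 1 implies it, because $U_t(0)\le U_t(a\Lambda)$ for every $a>0$. We may therefore assume it while proving that 1 and 3 are equivalent.

**Conditions 1 and 3 are equivalent.** Fix $a,d>0$. Take a continuous $w:\mathbb R\to[0,1]$ with $w=1$ on $[-d,\infty)$ and $w=0$ on $(-\infty,-2d]$. By (2.3), $\chi_s(a\Lambda-v)\le C_{a,d}\,\chi_s(-v)$ for $v\le-d\Lambda$. Hence
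$$D_t(a\Lambda)=\int_0^tE\bigl[\chi_s(a\Lambda-\xi_{t-s})\,w(\xi_{t-s}/\Lambda)\bigr]\,ds+O(D_t(0)).$$

Substitute $s=r(\Lambda)+\tau$. The range of $\tau$ exhausts $\mathbb R$. For fixed $\tau$, (2.2) and monotonicity give, uniformly in $v\ge-2d$,
$$\frac{\chi_s((a-v)\Lambda)}{g(\Lambda)}\to e^{\rho\tau}N\Bigl(\Psi\bigl(\tau-\tfrac\alpha\lambda\log(a-v)_+\bigr)\Bigr).$$
The limit is uniformly continuous in $v$, and the left side is at most $Ce^{-\rho|\tau|}$. Also $(\xi_t-\xi_{t-s})/\Lambda\to0$ in probability, by (2.4) and $s=O(\log\Lambda)$. Dominated convergence, (2.1) and Proposition 8 yield
$$\frac{U_t(a\Lambda)}{g(\Lambda)}=E\bigl[(a-\xi_t/\Lambda)_+^\gamma\,w(\xi_t/\Lambda)\bigr]+o(1).\tag{6.1}$$
This shows that 3 implies 1.

Conversely, assume 1, and take $a=1$ and $2d<\epsilon<1$. The variable in (6.1) is always at most $(1+2d)^\gamma$. It is at most $(1-\epsilon)^\gamma$ when $|\xi_t|>\epsilon\Lambda$. Its expectation tends to $1$. Letting $d\downarrow0$ gives $P(|\xi_t|>\epsilon\Lambda)\to0$.

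**Conditions 1 and 2 are equivalent.** Condition 1 is a special case of 2. Assume 1, and hence 3. Let $\varphi$ be admissible and vanish on $(a,\infty)$. Put $\phi=\varphi(\cdot/\Lambda)$, so that $p_\phi(s,y)\le p(s,y+a\Lambda)$.

By (4.1), and (4.4) with $x=a\Lambda$,
$$\frac{e^{\rho t}p_\phi(t,0)}{g(\Lambda)}=\int_{\mathbb R}h_t^\varphi(\tau)\,d\tau+o(1),\qquad h^\varphi_t(\tau)=e^{\rho\tau}\,EN\bigl(p_\phi(s,-\xi_{t-s})\bigr)1_{0\le s\le t},$$
where $s=r(\Lambda)+\tau$. For fixed $\tau$ we have $\xi_{t-s}/\Lambda\to0$ in probability, so Theorem 1 gives
$$h_t^\varphi(\tau)\to e^{\rho\tau}N\bigl(\Psi(\tau+\lambda^{-1}\log\mathfrak c(\varphi))\bigr).$$
By (2.1), this limit has integral $\mathfrak c(\varphi)^{-\kappa}$.

Now $0\le h_t^\varphi\le h_t^{\varphi_0}$ for $\varphi_0=1_{(-\infty,a]}$. By condition 1, $\int h_t^{\varphi_0}\to a^\gamma$, which is the integral of the pointwise limit of $h_t^{\varphi_0}$. The generalised dominated convergence theorem proves 2. ∎

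## 7. Proof of Theorem 4

**Preliminary estimates.** Under (S), the variable $S$ has Lévy measure $\nu$. Also $\xi_t/\Lambda\to0$ in probability if and only if $t\pi(\Lambda)\to0$.

Suppose $t\to\infty$ and $t\pi(z)\to0$. Then the sum of $n=\lfloor1/(t\pi(z))\rfloor$ independent copies of $\xi_t/z$ converges in law to $S$. When the row sums of a null array converge, the sums of the tail probabilities converge to the tails of the limiting Lévy measure at its continuity points [GK, §25]. So $nP(X_t\ge z)\to\varsigma$. Thus, for large $t$,
$$P(X_t\ge z)=(\varsigma+o(1))\,t\pi(z)\quad\text{if }z/a_t\to\infty,\qquad P(X_t\ge z)\le Ct\pi(z)\quad\text{for all }z\ge y_0.\tag{7.1}$$

Put $J_t(y)=\int_0^tg_s(y)\,ds$. For $y\ge y_0$ we have $J_t(y)=g(y)\int_{-r(y)}^{t-r(y)}e^{\rho\tau}\Psi(\tau)\,d\tau$. Hence
$$J_t(y)\le g(y)(t-r(y))_++\frac{g(y)\wedge e^{\rho t}}\rho,\qquad J_t(y)\sim g(y)(t-r(y))\quad\text{as }t-r(y)\to\infty.\tag{7.2}$$
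In particular $J_t\sim tg_t\sim tg$ uniformly on $[y_0,2b]$.

Suppose $\varsigma>0$ and $x=-y$ with $y/a_t\to\infty$. By (7.1) and (5.1),
$$A_t(x)=(1+o(1))\int J_t((z\wedge b)-y)\,\Pi_-(dz).$$
By definition, $B_t(x)=\int[J_t(z-y)-J_t((z\wedge b)-y)]\,\Pi_-(dz)$. So Theorem 2(b) gives
$$U_t(-y)\sim\pi_-(y)\int_{(1,\infty)}J_t(y(v-1))\,\mu_y(dv),\qquad\mu_y(dv)=\frac{\Pi_-(y\,dv)}{\pi_-(y)}.\tag{7.3}$$
The probability measures $\mu_y$ on $(1,\infty)$ converge weakly to $\alpha v^{-\alpha-1}dv$.

**Part (c).** We have
$$e^{-\rho t}J_t(y(v-1))=\int_0^te^{-\rho s}\,\Psi\bigl(t-s-r(y(v-1))\bigr)\,ds\le1/\rho.$$
By (2.2) this converges, locally uniformly in $v>1$, to $\int_0^\infty e^{-\rho s}\Psi(\sigma_0-s-\frac\alpha\lambda\log(v-1))\,ds$. Now apply (7.3).

**Part (a), and part (d) for $\kappa<1$.** Choose $\gamma<\gamma'<\alpha'<\alpha$.

Suppose $x/a_t\to z\in\mathbb R$. Then $B_t(x)\le Ct\pi(b)g(b)\to0$ and $A_t(x)\sim Eg(x+(X_t\wedge b))$. The variables $g(x+(X_t\wedge b))/g(a_t)$ converge in law to $(z-S)_+^\gamma$. They are uniformly integrable: they are at most $C(1+X_t^+/a_t)^{\gamma'}$, and $P(X_t\ge va_t)\le Cv^{-\alpha'}$ for $v\ge1$ by (7.1). Theorem 2(a) gives the second case of (a).

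In particular $A_t(0)+B_t(0)=O(g(a_t))$. This proves (d) for $\kappa<1$, and Theorem 3 then gives the first case of (a).

For the third case, (7.2) shows that
$$\frac{J_t(y(v-1))}{\sigma g(y)}\to(v-1)^\gamma$$
locally uniformly in $v>1$. This ratio is at most $J_t(yv)/(\sigma g(y))\le Cv^{\gamma'}$, while $\mu_y(v,\infty)\le Cv^{-\alpha'}$. So we may pass to the limit in (7.3). The constant is
$$\int_1^\infty(v-1)^\gamma\,\alpha v^{-\alpha-1}\,dv=\frac{\Gamma(1+\gamma)\Gamma(\alpha-\gamma)}{\Gamma(\alpha)}.$$

**Part (b), and part (d) for $\kappa=1$.** Here $N(p)=\lambda p^2$ and $\Psi(\tau)=1/(1+e^{\lambda\tau})$. Hence $g\sim k_0/\pi$, where $k_0=(1-q)/\vartheta$. Put $c_0=\varsigma\lambda k_0/2$.

Let $y\to\infty$ with $t-r(y)\to\infty$. Uniformly in $j\ge0$, the block $(e^jy,e^{j+1}y]$ has mass $\varsigma k_0\alpha+o(1)$ under $g\,d\Pi_-$, and $r$ increases across it by $\alpha/\lambda+o(1)$. Sum (7.2) over these blocks, noting that the region $r\ge t$ contributes $O(1)$. This proves the case $x=0$ of
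$$\int_{(y,\infty)}J_t(x+z)\,\Pi_-(dz)=(c_0+o(1))\,(t-r(y))^2,\qquad\text{uniformly in }|x|\le y.\tag{7.4}$$
For general $|x|\le y$, the range $z\le Ly$ contributes $O_L(t-r(y))$. For $z>Ly$, the ratio $J_t(x+z)/J_t(z)$ is arbitrarily close to $1$ when $L$ and $y$ are large, by (2.3). This proves (7.4).

Suppose $|x|\le b$, so that $\sigma\sim t$. By (7.4) with $y=b$, and since $\pi_-(b)J_t(x+b)=O(t)$,
$$B_t(x)=(c_0+o(1))\,t^2.$$
By (7.1), each dyadic block contributes $O(t)$ to $Eg(X_t\wedge b)$. Therefore $Eg(X_t\wedge b)=O(t\log b)=o(t^2)$. Regular variation gives
$$g(x+z)\le(1+\epsilon)g(x)+C_\epsilon(1+g(z))\qquad\text{for all }x,z.$$
Hence $A_t(x)\le(1+o(1))g(x)+o(t^2)$.

The matching lower bound is trivial if $g(x)\le t^{3/2}$. Otherwise $t\pi(x)\to0$, so $X_t/x\to0$ in probability and $A_t(x)\ge(1-o(1))g(x)$. We conclude that
$$A_t(x)+B_t(x)=(1+o(1))\,g(x)+(c_0+o(1))\,t^2\qquad(|x|\le b).\tag{7.5}$$
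Taking $x=0$ proves (d) for $\kappa=1$.

Finally let $\varsigma>0$, and consider three ranges.

- If $|x|\le b$, part (b) follows from (7.5) and Theorem 2(b).
- If $x<-b$, then $A_t(x)=0$, and $B_t(x)$ is the integral in (7.4) with $y=|x|$. Theorem 2(b) applies again.
- If $x>b$, then $t^2=o(g(x))$, and Theorem 3 with part (d) gives $U_t(x)\sim g(x)$.

This proves (b). ∎
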